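\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{\textbf{Almost sure localization of vertex reinforced random walks with sub-linear weight on graphs of bounded degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vertex reinforced random walk on an arbitrary infinite graph of bounded degree, for instance $\Z^d$, with a smooth and slightly sub-linear weight $w$. We prove that the walk almost surely visits only finitely many vertices if $w(n)\ge n\exp(-(\log n)^\gamma)$ for some $\gamma<1$ and all large $n$, provided that the weight $w(0)$ of unvisited vertices is small enough. The growth condition is sharp: when it fails, the range is almost surely infinite. On trees, no restriction on $w(0)$ is needed.
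\end{abstract}

\noindent{\small\textbf{A.M.S. Classification.} 60K35; 60J10}

\section{Introduction}

Let $G$ be a connected simple graph with degrees at most $\Delta$, and let $(w(n),n\ge0)$ be a positive non-decreasing sequence. The vertex reinforced random walk (VRRW) on $G$ with weight $w$ is the process $X$, started from a fixed vertex, such that
$$
\pp\{X_{n+1}=y\mid X_0,\ldots,X_n\}=\frac{w(Z_n(y))}{\sum_{y'\sim X_n}w(Z_n(y'))}\qquad\text{for }y\sim X_n,
$$
where $Z_n(y)$ counts the visits to $y$ at times $0,\ldots,n$. The walk \emph{localizes} if its range is finite. Our goal is to prove almost sure localization on every such graph, for weights growing more slowly than linearly.

The model goes back to Pemantle \cite{P}, and is best understood on $\Z$. For $w(n)=n+1$, Pemantle and Volkov \cite{PV} proved that the range is a.s.\ finite, and Tarr\`es \cite{T1} that exactly five sites are visited infinitely often. Volkov \cite{V2} showed that localization is impossible for weights of order $n^\alpha$ with $\alpha<1$. The transition was located by Basdevant, Schapira and Singh \cite{BSS2}, whose work is our starting point. For a class of sub-linear weights that are regularly varying with index $1$, they proved that the walk on $\Z$ localizes a.s.\ if and only if the iterates of an integral operator become bounded. This happens for $n\exp(-(\log n)^\gamma)$ with $\gamma<1$, but not for $n\exp(-\log n/\log\log n)$. The size of the localization set is studied in \cite{BSS,BSS2,Sch}.

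Much less is known on other graphs, where the monotone couplings of \cite{T1,BSS2} are not available. For the linear weight, Volkov \cite{V1} proved that localization has positive probability on any graph of bounded degree (see also Bena\"im and Tarr\`es \cite{BT}). He showed that it is almost sure on trees, and conjectured that this is always the case. Cotar and Thacker \cite{CT} obtained almost sure localization for classes of super-linear weights. We know of no published almost sure localization result on $\Z^d$, $d\ge2$, for a weight of at most linear growth.

We work with smooth weights in the window where the transition takes place.

\begin{assum}\label{assum}
For large $n$, $w(n)=\bar w(n)$, where $\bar w:[0,\infty)\to(0,\infty)$ is increasing, of class $C^2$, and $W(x):=\int_0^x dy/\bar w(y)$ tends to infinity. Moreover, setting
$$
F:=W^{-1},\qquad f:=\bar w\circ F,\qquad \rho(u):=\frac{uf'(u)}{f(u)},
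$$
the function $\rho$ is eventually non-decreasing, tends to infinity, and satisfies $u\rho'(u)=o(\rho(u))$.
\end{assum}

\begin{rem}
The assumption holds if $w(n)=n\exp(-\varphi(\log n))$ for large $n$, with $\varphi(\sigma)=\sigma^\gamma$, $0<\gamma<1$, or with $\varphi(\sigma)=\sigma/\log\sigma$. These are the two examples above. Indeed, for $\sigma=\log x$ and $u=W(x)$, integration by parts gives $e^{-\varphi}u=1/\varphi'+(1+o(1))\varphi''/\varphi'^3$. Hence $\rho\sim1/\varphi'$ and $u\rho'/\rho\sim-\varphi''/\varphi'^2$, which is positive and tends to $0$.
\end{rem}

Consider the growth condition
\begin{equation}\label{L}
\text{there exists $\gamma<1$ such that }\ w(n)\ge n\exp(-(\log n)^\gamma)\ \text{ for all large $n$.}\tag{L}
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Let $w$ satisfy Assumption \ref{assum}, and let $G$ be an infinite connected graph with degrees at most $\Delta$.
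\begin{itemize}
\item[(i)] If \eqref{L} holds, there exists $a_0>0$, depending only on $\Delta$ and $(w(n))_{n\ge1}$, such that the VRRW localizes almost surely whenever $w(0)\le a_0$.
\item[(ii)] If \eqref{L} holds and $G$ is a tree, the VRRW localizes almost surely for every value of $w(0)$.
\item[(iii)] If \eqref{L} fails, the range of the VRRW is almost surely infinite.
\end{itemize}
\end{theo}

Thus, for small $w(0)$, localization obeys a zero-one law, and the threshold is the same on $\Z$, on $\Z^d$ and on any other infinite graph of bounded degree. The theorem has two limitations. The linear weight does not satisfy Assumption \ref{assum}, so Volkov's conjecture itself is not addressed. Also, we believe that the restriction on $w(0)$ in (i) is unnecessary, but we can remove it only on trees. The next result isolates the role of this restriction. For a visited vertex $x$, let $t_x$ be the time of its first visit, and set
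\begin{equation}\label{defLambda}
\lambda(x):=\max\Big(1,\sum_{y\sim x}Z_{t_x}(y)\Big),\qquad \Lambda:=\sum_{x\,:\,t_x<\infty}\lambda(x)^{-\delta},\qquad\delta:=10^{-4}.
\end{equation}

\begin{theo}\label{cond}
Suppose that Assumption \ref{assum} and \eqref{L} hold. On any connected graph of bounded degree and for any value of $w(0)$, the VRRW localizes almost surely on the event $\{\Lambda<\infty\}$.
\end{theo}

Let us describe the proof. We first show that $\Lambda<\infty$ when $w(0)$ is small, using a pathwise inequality for a functional of the local times. We would then like to compare the walk with a differential equation, as in \cite{P,B,BT}. The difficulty is that the walk may share its time between several clusters of heavily visited vertices without equilibrating between them. To get around this, we give each vertex its own clock, and we label each visit by the time that is \emph{left} on this clock. The labels depend on the future, but they nearly agree at adjacent heavily visited vertices. Reordering all visits according to their labels produces an approximate solution of a single system on the whole graph,
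\begin{equation}\label{ode}
Y_x'(u)=\frac{1}{f(u)}\,f\Big(\sum_{y\sim x}Y_y(u)\Big),\qquad x\in G.
\end{equation}
It remains to show that such a solution cannot drift to infinity. This is delicate because, for a sub-linear weight, new vertices can join a cluster without changing its energy to leading order. We therefore go to the next order, where an entropy appears. Lyapunov functions made of a potential and an entropy are classical for stochastic fictitious play \cite{HS}, to which \eqref{ode} is closely related. The final decay estimate is a version of the iteration in \cite{BSS2}.

Section \ref{secprel} collects facts about $f$ and about some martingales. Section \ref{secdisc} deals with $\Lambda$. The reordering is carried out in Section \ref{secclock}, and the system \eqref{ode} is studied in Section \ref{secode}. Both theorems are proved in Section \ref{secproof}.

\section{Preliminaries: properties of $f$ and martingale estimates}\label{secprel}

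Assumption \ref{assum} is in force from now on. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Some properties of the function $f$}

Choose $u_*$ such that $\rho$ is non-decreasing and at least $10$ on $[u_*,\infty)$, and redefine $f(u):=f(u_*)(u/u_*)^{\rho(u_*)}$ for $u\le u_*$. Then $f$ is a homeomorphism of $[0,\infty)$, and $\rho$ is non-decreasing and at least $10$ on $(0,\infty)$. We still have $w(n)=f(W(n))$ for large $n$. Set
$$s(u):=\int_u^\infty\frac{dy}{f(y)}.$$

\begin{lem}\label{lemf}
As $u$ and $x$ tend to infinity,
\begin{itemize}
\item[(a)] $F(u)\sim uf(u)/\rho(u)$, $\ s(u)\sim u/(\rho(u)f(u))$ and $\ x\bar w'(x)/\bar w(x)\to1$;
\item[(b)] $\rho(u)=u^{o(1)}$, $\ \log f(u)=u^{o(1)}$, $\ u=f(u)^{o(1)}$, $\ f(eu)=f(u)^{1+o(1)}$ and $f(\sqrt u)=O(\sqrt{f(u)})$.
\end{itemize}
Moreover, \eqref{L} holds if and only if $\rho(u)\ge(\log u)^c$ for some $c>0$ and all large $u$.
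\end{lem}

\begin{proof}
We have $(uf/\rho)'\sim f=F'$ and $(u/(\rho f))'\sim-1/f$. Also $x\bar w'/\bar w=F\rho/(uf)$ when $x=F(u)$. This gives (a). Assertion (b) holds because $t\mapsto\log f(e^t)$ is convex with derivative $\rho(e^t)$, and $\rho$ is slowly varying and tends to infinity. Next, $\log f(e^t)$ lies between $\frac t2\rho(e^{t/2})-C$ and $t\rho(e^t)+C$. So the condition on $\rho$ means that $\log f(u)\ge(\log u)^{1+c'}$ eventually, for some $c'>0$. This is \eqref{L}, since $\log(x/\bar w(x))\sim\log u$ and $\log x\sim\log f(u)$ when $x=F(u)$.
\end{proof}

In particular, $w$ is regularly varying with index $1$, $n/w(n)\to\infty$, $\sum_n w(n)^{-2}<\infty$ and $\sum_{i<n}1/w(i)=W(n)+O(1)$. For $u=e^t$ and $r\ge0$, define
$$
\eps=\eps(t):=\frac1{\rho(u)},\qquad\phi_t(r):=\frac{f^{-1}(rf(u))}{u}.
$$

\begin{lem}\label{lemphi}
Fix $K\ge1$. For large $t$ and $0<r\le K$:
\begin{itemize}
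\item[(a)] if $r\le1$, then $\phi_t(r)\ge r^{1/10}$ and $\partial_t\phi_t(r)\ge0$; if $r\ge1$, then $\partial_t\phi_t(r)\le0$;
\item[(b)] $|1-\phi_t(r)|\le C\eps|\log r|$, and $(1-\phi_t(r))/\eps\to-\log r$ locally uniformly on $(0,K]$;
\item[(c)] $\partial_r\phi_t(r)\ge c\,\eps$.
\end{itemize}
\end{lem}

\begin{proof}
By definition, $\log r=\int_1^{\phi_t(r)}\rho(uy)\,dy/y$. Since $\rho$ is non-decreasing and at least $10$, this gives (a). It also gives $|\log r|\ge c\rho(u/2)|1-\phi_t(r)|$, and (b) follows from the slow variation of $\rho$. Finally $\partial_r\phi_t(r)=\phi_t(r)/(r\rho(u\phi_t(r)))$, which yields (c).
\end{proof}

\subsection{Martingales attached to the walk}

For the proof of Theorem \ref{main} (ii), we need to allow each vertex $x$ to start with a \emph{mark} $z(x)\in\{0,1\}$. The walk then jumps to a neighbour $y$ with probability proportional to
$$a_n(y):=w(Z_n(y)+z(y)).$$
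The VRRW corresponds to $z\equiv0$. We prove Theorem \ref{cond} in this generality. Let $(\kF_n)$ be the filtration of the walk, and set
$$
S_n(x):=\sum_{y\sim x}a_n(y),\qquad\Sigma_n(x):=\sum_{y\sim x}Z_n(y),\qquad T_n(x):=\sum_{k<n}\frac{\un_{\{X_k=x\}}}{S_k(x)}.
$$
We have
\begin{equation}\label{basic}
Z_n(x)\le\Sigma_n(x)+1\qquad\text{and}\qquad S_n(x)\ge w(\lceil\Sigma_n(x)/\Delta\rceil)\ge c\,w(\Sigma_n(x)),
\end{equation}
where $c$ does not depend on $w(0)$. Let $N_n(x,y)$ be the number of jumps from $x$ to $y$ up to time $n$, and set
$$
M_n(y):=W(Z_n(y))-\sum_{x\sim y}T_n(x),\qquad M_n(x,y):=N_n(x,y)-\sum_{k<n}\un_{\{X_k=x\}}\frac{a_k(y)}{S_k(x)}.
$$
Up to a bounded term, $M_n(y)$ is a martingale of the kind used by Tarr\`es \cite{T1,T2}.

\begin{lem}\label{noise}
Almost surely, $M_n(y)$ is bounded in $n$ for each $y$. Almost surely on $\{\Lambda<\infty\}$, there is a finite random $C$ such that, for every visited vertex $x$ and every $n\ge t_x$,
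\begin{align}
|M_n(y)-M_{t_x}(y)|&\le C\log(2\lambda(x))&&\text{if $y=x$ or $y\sim x$,}\label{noise1}\\
|M_n(e)-M_{t_x}(e)|&\le C\lambda(x)^\delta(1+N_n(e))^{2/3}&&\text{if the oriented edge $e$ contains $x$.}\label{noise2}
\end{align}
\end{lem}

\begin{proof}
For $\theta=\pm w(0)/2$, the inequality $1+h\le e^h$ shows that
$$
\prod_{i<Z_n(y)}\Big(1+\frac\theta{w(i+z(y))}\Big)\exp\Big(-\theta\sum_{x\sim y}T_n(x)\Big)
$$
is a positive supermartingale. Its logarithm is $\theta M_n(y)+O(1)$. So, given the past at any stopping time, the supremum of the later increments of $M(y)$ has a uniformly exponential tail. This proves the first assertion.

The martingale $M(e)-M_{t_x}(e)$, stopped at the $j$-th crossing of $e$ after $t_x$, has second moment at most $j$. Using Doob's inequality for $j=1,2,4,\ldots$, we see that $\sup_{n\ge t_x}|M_n(e)-M_{t_x}(e)|/(1+N_n(e))^{2/3}$ has a bounded conditional second moment.

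Consequently, for a suitable deterministic $C$, the conditional probability given $\kF_{t_x}$ that \eqref{noise1} or \eqref{noise2} fails at $x$ is $O(\lambda(x)^{-\delta})$. For any $K$, the expected number of failures among the vertices discovered while the partial sum of $\Lambda$ is at most $K$ is thus finite. On $\{\Lambda<\infty\}$ there are therefore finitely many failures, and we increase $C$ to absorb them.
\end{proof}

\section{The discovery of new vertices}\label{secdisc}

For $L\ge1$, put $k_0:=2L-1$, and let $\pp_L$ be the law of the walk given that $X_0,\ldots,X_{k_0}$ alternate between the endpoints of a given edge. Thus $\pp_1$ only specifies the first step. Let $a_*:=\max_xw(z(x))$.

\begin{prop}\label{propdisc}
There exists $C_0$, depending only on $\Delta$ and $(w(n))_{n\ge1}$, such that for all $L$ and all bounded stopping times $\sigma>k_0$,
\begin{equation}\label{eqdisc}
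\E_L\sum_{k_0<t_x\le\sigma}\lambda(x)^{-\delta/2}\ \le\ C_0\,a_*\,\E_L[\Lambda_\sigma],\qquad\text{where }\ \Lambda_\sigma:=L^{-\delta/4}+\sum_{k_0<t_x<\sigma}\lambda(x)^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}
No constant in this proof depends on $w(0)$. We put $\lambda(x):=L$ for the two initial vertices, so that $\Sigma_k(x)\ge\lambda(x)$ whenever $k\ge k_0$ and $x$ has been visited. Let $\beta:=1+\delta/4$ and
$$
\Psi_k:=\sum_x\frac{Z_k(x)}{\Sigma_k(x)^{\beta}},\qquad\chi_k:=\frac1{\Sigma_k(X_k)^{\beta}},\qquad D_k:=\sum_{x\sim X_k}\frac{Z_k(x)}{\Sigma_k(x)^{\beta+1}},
$$
the sums being over visited vertices. Below, sums over $k$ run over $k_0\le k<\sigma$. The visit at time $k$ adds one to $Z(X_k)$, and to $\Sigma(x)$ for each $x\sim X_k$. By convexity, $\Psi_k-\Psi_{k-1}\le\chi_k-\beta D_k$ for $k>k_0$. Since $\Psi\ge0$,
\begin{equation}\label{pathwise}
\beta\sum_kD_k\ \le\ \sum_k\chi_k+CL^{-\delta/4}.
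\end{equation}

We now bound $\chi_{k+1}$ in mean. Let $y=X_k$, and put $r_x:=Z_k(x)/\Sigma_k(y)$ for the visited neighbours $x$ of $y$. Fix $\eta>0$ such that $\vartheta:=(1+\eta)\Delta^{3\eta}<(\beta+1)/2$. Since $w$ is regularly varying with index $1$, we have $S_k(y)\ge(1-o(1))w(\Sigma_k(y))$ as $\Sigma_k(y)\to\infty$. By Lemma \ref{lemf} (a), there is then $M_0$ such that, if $\Sigma_k(y)\ge M_0$, the probability of jumping to $x$ is at most $(1+\eta)r_x^{1-\eta}$. Young's inequality gives
$$
\frac{r_x^{1-\eta}}{\Sigma_k(x)^\beta}\le\frac\beta{\beta+1}\,\frac{Z_k(x)}{\Sigma_k(x)^{\beta+1}}+\frac1{\beta+1}\,r_x^{1-\eta(\beta+1)}\chi_k,
$$
and $\sum_xr_x^{1-\eta(\beta+1)}\le\Delta^{3\eta}$. Hence, if $\Sigma_k(y)\ge M_0$,
$$
\E_L\big[\chi_{k+1}\un_{\{Z_k(X_{k+1})>0\}}\mid\kF_k\big]\le\frac\vartheta{\beta+1}(\beta D_k+\chi_k).
$$
If $\Sigma_k(y)<M_0$, we bound the left side by $1$. This happens at most $M_0$ times for each $y$, and only if $\lambda(y)<M_0$, so at most $C\Lambda_\sigma$ times in all. Finally, $\chi_{t_x}=\lambda(x)^{-\beta}$ for each new vertex $x$. Summing over $k$ and using \eqref{pathwise}, we obtain
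$$
\E_L\sum_k\chi_k\le\frac{2\vartheta}{\beta+1}\,\E_L\sum_k\chi_k+C\,\E_L[\Lambda_\sigma],\qquad\text{hence}\qquad\E_L\sum_k\chi_k\le C\,\E_L[\Lambda_\sigma].
$$

At step $k$, a new vertex $x$ is discovered with probability at most $\Delta a_*/S_k(X_k)$, and then $\lambda(x)\ge Z_k(X_k)$. So the left side of \eqref{eqdisc} is at most
$$\Delta a_*\,\E_L\sum_k S_k(X_k)^{-1}Z_k(X_k)^{-\delta/2}.$$
By \eqref{basic}, a term with $Z_k(X_k)\ge\Sigma_k(X_k)^{2/3}$ is at most $C\chi_k$. For a given vertex $y$, the other terms with $X_k=y$ add up to at most $C\sum_{i\ge1}\max(\lambda(y),i^{3/2})^{-9/10}\le C\lambda(y)^{-\delta}$. This proves \eqref{eqdisc}.
\end{proof}

\begin{cor}\label{cordisc}
\begin{itemize}
\item[(i)] If $z\equiv0$ and $C_0w(0)\le1/2$, then $\E[\Lambda]<\infty$.
\item[(ii)] In all cases, there exist $M$, $L$ and $C$, depending only on $w$ and $\Delta$, such that $\pp_L\{\Lambda<\infty\}\ge1/2$ and, for all $n$,
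\begin{equation}\label{light}
\E\sum_{t_x\le n}\lambda(x)^{-\delta}\le C\big(1+\E\,\#\{x:t_x\le n,\ \lambda(x)\le M\}\big).
\end{equation}
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $L=1$ and $\sigma=n$, absorb the sum on the right of \eqref{eqdisc} into the left side, and let $n\to\infty$. For (ii), choose $M$ with $C_0w(1)M^{-\delta/2}\le1/2$. The terms with $\lambda(x)>M$ can again be absorbed, which gives \eqref{light}. Now let $\sigma$ be the minimum of $n$ and of the first time $t_x>k_0$ with $\lambda(x)\le M$. Then all the terms are absorbed, and the left side of \eqref{eqdisc} is at most $2C_0w(1)L^{-\delta/4}$. Let $n\to\infty$ and take $L$ large. With probability at least $1/2$, no vertex with $\lambda(x)\le M$ is discovered after time $k_0$, and $\Lambda<\infty$ a.s.\ on this event.
\end{proof}

\section{Reordering the visits}\label{secclock}

\subsection{The clocks}

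Define the time left on the clock of $x$ at step $n$ by
$$
\tau_n(x):=\sum_{k\ge n}\frac{\un_{\{X_k=x\}}}{a_k(x)S_k(x)}.
$$
The denominator is the reversible measure of the network with conductances $a_k(x)a_k(y)$. In a frozen network, all the clocks would therefore run at the same average speed. By \eqref{basic}, the $i$-th visit to $x$, if it occurs at a time $k\ge n$, contributes at most $C/(w(i)w(\max(i,\Sigma_n(x))))$. Summing over $i$, we get the deterministic bounds
\begin{equation}\label{univ}
\tau_n(x)\le\Sigma_n(x)^{-1+o(1)},\qquad\tau_0(x)\le\lambda(x)^{-1+o(1)},\qquad\tau_n(x)\le C\,s(W(Z_n(x))),
\end{equation}
which hold uniformly as $\Sigma_n(x)$, $\lambda(x)$ and $Z_n(x)$, respectively, become large.

In the rest of this section we fix a trajectory for which $\Lambda<\infty$ and \eqref{noise1}, \eqref{noise2} hold. Constants may depend on this trajectory. Let $V(m)$ consist of the visited vertices with $\lambda(x)\le m^2$ and of their neighbours. Then
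\begin{equation}\label{count}
|V(m)|\le Cm^{2\delta}.
\end{equation}

\begin{prop}\label{sync}
For all large $m$, all $n$ and all $x\sim y$ with $Z_n(x),Z_n(y)\ge m^{0.99}$,
$$|\tau_n(x)-\tau_n(y)|\le m^{-1.01}.$$
\end{prop}

\begin{proof}
Let $\zeta:=m^{-0.1}$ and $n'>n$. Cut $[n,n')$ into blocks, starting a new block whenever the local time of a vertex of $V(m)$ first reaches or exceeds one of the numbers $m^{1/2}(1+\zeta)^j\le m^2$, $j\ge0$. By \eqref{count}, there are at most $m^{0.1+2\delta+o(1)}$ blocks, whatever $n'$ is. Fix a block $I=[k_1,k_2)$, and write $\tau(v):=\tau_{k_1}(v)-\tau_{k_2}(v)$. It suffices to prove that
\begin{equation}\label{block}
\tau(x)-\tau(y)\le m^{-1.13+2\delta+o(1)}.
\end{equation}
Indeed, we can then exchange $x$ and $y$, sum over the blocks and let $n'\to\infty$.

Put $b:=\max(\tau(y),m^{-1.15})$ and $D:=\{v:\tau(v)>b\}$. Then $y\notin D$, and we may assume that $x\in D$. Let $v\in D$. By \eqref{univ}, $\lambda(v)\le m^2$, and the local times of $v$ and of its neighbours at time $k_1$ are at most $m^{1.16}$. All these vertices belong to $V(m)$. During $I$, each of their local times therefore either stays below $m^{1/2}$, or starts at $m^{1/2}$ or more and grows by a factor at most $1+\zeta$.

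Consider an edge from $v\in D$ to $v'\notin D$. Let $N^+$ and $N^-$ be the numbers of jumps from $v$ to $v'$ and from $v'$ to $v$ made at the times in $I$. If the local time of one endpoint stays below $m^{1/2}$, then $N^+-N^-\ge-m^{1/2}-1$. Otherwise, the conductance $a_k(v)a_k(v')$ stays between its initial value $\kappa$ and $(1+3\zeta)\kappa$. Then \eqref{noise2}, applied at $v$, gives
$$
N^+\ge\kappa\,\tau(v)-m^{0.78},\qquad N^-\le(1+3\zeta)\kappa b+m^{0.78}.
$$
Moreover, $N^+\le\zeta\min(Z_{k_1}(v),Z_{k_1}(v'))+2\le\zeta\kappa^{1/2}m^{o(1)}$. Hence $\kappa b\le\zeta\kappa^{1/2}m^{o(1)}+m^{0.78}$. So either $\kappa b\le2m^{0.78}$, or $\kappa b\le\zeta^2m^{o(1)}/b\le m^{0.95+o(1)}$. In both cases,
$$
N^+-N^-\ge\kappa(\tau(v)-b)-m^{0.85+o(1)}.
$$
The sum of $N^+-N^-$ over all the edges leaving $D$ is at most $1$, and there are at most $Cm^{2\delta}$ such edges. The edge $(x,y)$ is one of them, and has $\kappa\ge m^{1.98-o(1)}$. Thus $\tau(x)-b\le m^{0.85+2\delta-1.98+o(1)}$, which proves \eqref{block}.
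\end{proof}

\subsection{The reordered trajectory}

If $X_k=x$, set $\widehat Z(x,r):=Z_k(x)$ and $\widehat a(x,r):=a_k(x)$ for $\tau_{k+1}(x)<r\le\tau_k(x)$. For $r>\tau_0(x)$, set both quantities equal to $0$. They are non-increasing functions of $r>0$, and
\begin{equation}\label{Tint}
T_n(x)=\int_{\tau_n(x)}^\infty\widehat a(x,r)\,dr.
\end{equation}
The reordered trajectory is defined by
\begin{equation}\label{defY}
Y_x(u):=\int_{s(u)}^\infty\widehat a(x,r)\,dr,\qquad\text{so that}\quad Y_x'(u)=\frac{\widehat a(x,s(u))}{f(u)}\ \text{ a.e.}\quad\text{and}\quad Y_x(\infty)=T_\infty(x).
\end{equation}
Let $A$ be the adjacency operator of $G$.

\begin{defin}\label{defapprox}
Let $(Y_x(u),u\ge u_0)_{x\in G}$ be non-negative, non-decreasing, locally Lipschitz functions, and put $v_x(u):=f((AY(u))_x)/f(u)$. We call $Y$ an \emph{approximate solution} of \eqref{ode} if the $v_x(u)$ are uniformly bounded, and if there is a non-decreasing family of sets $V_u$, with $|V_u|\le f(u)^{1/4000}$, such that $Y(u)$ and $AY(u)$ vanish outside $V_u$ and, for a.e.\ $u$ and all $x$,
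\begin{equation}\label{approx}
|Y_x'(u)-v_x(u)|\le u^{-1/4}v_x(u)+f(u)^{-1/500}\,\un_{\{x\in V_u\}}.
\end{equation}
\end{defin}

\begin{prop}\label{propreorder}
For $u_0$ large enough, \eqref{defY} defines an approximate solution.
\end{prop}

\begin{proof}
Let $u$ be large, $m:=f(u)$ and $s:=s(u)=m^{-1+o(1)}$. Write $\widehat Z(x):=\widehat Z(x,s)$ and $h_x:=(AY(u))_x$. Call $x$ \emph{active} if $\tau_0(x)\ge s$. Inactive vertices have $Y_x(u)=0$, and active ones have $\lambda(x)\le m^2$ by \eqref{univ}. So we can take $V_u:=V(m)$. If $x$ is active, let $k(x)$ be the last visit $k$ to $x$ with $\tau_k(x)\ge s$, so that $\widehat Z(x)=Z_{k(x)}(x)$.

We first note that
\begin{equation}\label{abound}
\widehat a(x,s)\le Cm\qquad\text{for all }x.
\end{equation}
Indeed, let $U:=W(\widehat Z(x))$ and suppose that $U\ge u$. By \eqref{univ}, Lemma \ref{lemf} (a) and $\rho\ge10$, we have $c\le s(U)/s(u)\le CUf(u)/(uf(U))\le C(f(u)/f(U))^{9/10}$.

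\medskip\noindent\emph{Step 1: if $\widehat Z(x)\ge m^{0.99}$, then $W(\widehat Z(x))\le h_x+C\log m$.}
Let $k=k(x)$. By \eqref{noise1}, $W(\widehat Z(x))\le\sum_{y\sim x}T_k(y)+C\log m$. By \eqref{Tint}, for $y\sim x$,
$$T_k(y)-Y_y(u)\le a_k(y)\,(s-\tau_k(y))^+.$$
If $Z_k(y)<m^{0.99}$, the right side is at most $a_k(y)s\le1$. Otherwise Proposition \ref{sync} gives $s-\tau_k(y)\le m^{-1.01}$, while $Z_k(y)\le\Sigma_k(x)\le m^{1+o(1)}$ by \eqref{univ}. The right side is again at most $1$.

\medskip\noindent\emph{Step 2: if $h_x\ge W(m^{0.996})$, then $W(\widehat Z(x))\ge h_x-C\log m$.}
Let $i:=\lfloor F(h_x-C_1\log m)\rfloor$, where $C_1$ is a large constant. Since $n/w(n)\to\infty$, we have $i\ge m^{0.995}$ for large $m$. Let $n\le\infty$ be the time of the $i$-th visit to $x$. Apply \eqref{noise1} from the first time at which an active neighbour of $x$ is visited. For $C_1$ large enough, this gives
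$$\sum_{y\sim x,\ y\text{ active}}T_n(y)\le W(i)+C\log m\le h_x-2\Delta.$$
So some $y\sim x$ satisfies $Y_y(u)>T_n(y)+1$, and in particular $n<\infty$.

Suppose that $\tau_n(x)<s$. The visits to $y$ after time $n$ with $Z(y)<m^{0.99}$ contribute at most $m^{0.99}/w(i)\le1/2$ to $T(y)$. At the first visit $n'\ge n$ to $y$ with $Z_{n'}(y)\ge m^{0.99}$, if there is one, Proposition \ref{sync} gives $\tau_{n'}(y)\le s+m^{-1.01}$. By \eqref{abound}, the visits from $n'$ on contribute at most $Cm^{-0.01}$ to $Y_y(u)$. Hence $Y_y(u)\le T_n(y)+1$, a contradiction. Therefore $\tau_n(x)\ge s$, that is, $\widehat Z(x)\ge i$.

\medskip\noindent\emph{Conclusion.}
If $\widehat Z(x)\ge m^{0.997}$ or $h_x\ge W(m^{0.996})$, then both steps apply, and $|W(\widehat Z(x))-h_x|\le C\log m$. By Lemma \ref{lemf} (b) and \eqref{abound}, $W(\widehat Z(x))$ and $h_x$ both lie in $[\sqrt u,2u]$. Hence
$$
\frac{\widehat a(x,s)}{f(h_x)}=\exp\Big(O\Big(\frac{\rho(2u)\log m}{\sqrt u}\Big)\Big)=1+O(u^{-1/3}).
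$$
In the remaining case, $\widehat a(x,s)$ and $f(h_x)$ are both at most $m^{0.998}$, and they vanish if $x\notin V(m)$. This proves \eqref{approx}, and $v$ is bounded by \eqref{abound}.
\end{proof}

\section{The deterministic system}\label{secode}

This section contains no probability. Its purpose is to prove the following result.

\begin{prop}\label{propode}
Assume \eqref{L}, and let $Y$ be an approximate solution. Then there is a finite set $V$ such that $\sum_{x\notin V}Y_x(\infty)<\infty$.
\end{prop}

We use the variable $t=\log u$, a dot denotes $d/dt$, and identities involving derivatives hold almost everywhere. Constants may depend on $Y$. Set $q:=Y/u$. The coordinates of $v$, of $Y'$ and of $q$ are uniformly bounded, and for large $t$,
\begin{equation}\label{eqq}
\dot q=Y'-q,\qquad(Aq)_x=\phi_t(v_x),\qquad\|Y'-v\|_1\le e^{-t/4}(1+\|v\|_1).
\end{equation}
Introduce the energy and its rate of dissipation:
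$$
\Phi(t):=\sum_x\int_0^{q_x}\phi_t(r)\,dr-\frac12\langle q,Aq\rangle,\qquad J:=\sum_xJ_x,\quad J_x:=\frac{(v_x-q_x)(\phi_t(v_x)-\phi_t(q_x))}{\eps}.
$$
By Lemma \ref{lemphi} (c),
\begin{equation}\label{Jl2}
J\ge c\,\|v-q\|_2^2.
\end{equation}
Finally let $\mu(t):=\int_0^1r^{-1/2}\phi_t(r)\,dr$. By Lemma \ref{lemphi}, $\mu$ is non-decreasing and $2-\mu(t)\sim4\eps(t)$.

\subsection{A bound on the mass}

\begin{lem}\label{mass}
The quantities $\sum_xq_x^{1/2}$ and $\|v\|_1$ are bounded. Moreover, there is a constant $C_1$ such that $\widetilde\Phi:=\Phi+C_1(2-\mu+4e^{-t/4})$ satisfies $\frac{d}{dt}\widetilde\Phi\le-\eps J$ for large $t$.
\end{lem}

\begin{proof}
By \eqref{eqq},
$$
\dot\Phi=\sum_x(Y_x'-q_x)(\phi_t(q_x)-\phi_t(v_x))+\sum_x\int_0^{q_x}\partial_t\phi_t(r)\,dr.
$$
We use Lemma \ref{lemphi} (a), and the inequality $1\le(q_x/r)^{1/2}$ for $r\le q_x$, to get
\begin{equation}\label{dPhi}
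\dot\Phi\le-\eps J+Ce^{-t/4}(1+\|v\|_1)+\dot\mu\sum_xq_x^{1/2}.
\end{equation}

Let $Q(t):=1+\sup_{t'\le t}\|q(t')\|_2^2$. Since $Y$ is non-decreasing, $v$ is bounded and $\rho\ge10$, we have for $u_0\le u/e\le u'\le u$,
$$
v_x(u')\le\min\Big(C,\frac{f((AY(u))_x)}{f(u/e)}\Big)\le C\,(Aq(t))_x^4.
$$
With \eqref{approx}, and since $|V_u|f(u/e)^{-1/1000}$ is bounded, this gives
$$\sum_x(Y_x(u)-Y_x(u/e))^{1/2}\le C\sqrt u\,Q(t).$$
Applying this to $u,u/e,u/e^2,\ldots$ and using the subadditivity of the square root, we obtain
\begin{equation}\label{tails}
\|v\|_1+\sum_xq_x^{1/2}\le C\,Q(t).
\end{equation}

Next we show that $\Phi\ge c\|q\|_2^2$ for large $t$. Fix a small $\eta\le1/(8\Delta)$, and call $x$ \emph{big} if $q_x\ge\eta$ and \emph{small} otherwise. Lemma \ref{lemphi} gives $(Aq)_x\le1+o(1)$ uniformly. Splitting the edges according to their endpoints, we find
$$
\frac12\langle q,Aq\rangle\le\Big(\frac12+\frac18+o(1)\Big)\sum_{\text{big}}q_x+\frac\Delta2\sum_{\text{small}}q_x^2.
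$$
On the other hand, $\int_0^{q_x}\phi_t$ is at least $(1-o(1))q_x$ if $x$ is big, and at least $\frac{10}{11}q_x^{11/10}\ge\Delta q_x^2$ if $x$ is small. The claim follows.

Combining it with \eqref{dPhi} and \eqref{tails} gives $Q(t)\le C+C\int^t(\dot\mu(t')+e^{-t'/4})Q(t')\,dt'$. As $\mu$ is bounded, Gronwall's lemma shows that $Q$ is bounded. The lemma now follows from \eqref{tails} and \eqref{dPhi}.
\end{proof}

\subsection{Convergence of the profile}

For a finitely supported non-negative vector $q$, set
$$
r(q):=1-Aq,\qquad\Phi_0(q):=\sum_xq_x-\frac12\langle q,Aq\rangle,\qquad\Ent(q):=\sum_x\int_0^{q_x}\log(1/y)\,dy.
$$
Note that $r$ is the gradient of $\Phi_0$. The next lemma is an error bound of a type familiar in quadratic programming, see \cite{LP}.

\begin{lem}\label{error}
For each $K$, there exist a finite set $\mathcal C\subset\R$ and a constant $C$ such that, whenever $q\ge0$ and $\|q\|_1\le K$,
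$$\dist(\Phi_0(q),\mathcal C)\le C\,\mathcal R,\qquad\text{where }\ \mathcal R:=\sum_xq_x|r_x(q)|.$$
\end{lem}

\begin{proof}
The set $H:=\{x:(Aq)_x\ge1/2\}$ has at most $2\Delta K$ elements, and $q$ has mass at most $2\mathcal R$ outside $H$. Replacing $G$ by the graph induced on $H$ changes $\Phi_0$ and $\mathcal R$ by $O(\mathcal R)$. We may thus work on one of finitely many finite graphs.

For each subset $S$ of such a graph, consider the linear system
$$p=0\ \text{ outside }S,\qquad Ap=1\ \text{ on }S.$$
A solution satisfies $\Phi_0(p)=\frac12\langle p,1\rangle$, and two solutions satisfy $\langle p,1\rangle=\langle p,Ap'\rangle=\langle p',1\rangle$. So the values of $\Phi_0$ at all these solutions form a finite set $\mathcal C$, which contains $0$.

Now take $S:=\{x:q_x>|r_x(q)|\}$. Then $|r_x(q)|\le\sqrt{\mathcal R}$ on $S$ and $q_x\le\sqrt{\mathcal R}$ outside $S$. If the system has no solution, this forces $\mathcal R\ge c$, and the bound is trivial. Otherwise there is a solution $p$ with $\|q-p\|_2\le C\sqrt{\mathcal R}$, and
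$$\Phi_0(q)-\Phi_0(p)=\langle q-p,r(q)\rangle+\tfrac12\langle q-p,A(q-p)\rangle=O(\mathcal R).\qedhere$$
\end{proof}

Along our solution, we have
\begin{equation}\label{regret}
q_x|r_x(q)|=q_x|1-\phi_t(v_x)|\le C\eps\,(J_x+q_x^{3/4}).
\end{equation}
If $v_x\ge q_x/2$, this follows from Lemma \ref{lemphi} (b). If $v_x<q_x/2$, we also use $q_x(\phi_t(q_x)-\phi_t(v_x))\le2\eps J_x$. By Lemma \ref{mass}, it follows that $\mathcal R\le C\eps(1+J)$.

The function $\widetilde\Phi$ is eventually non-increasing and non-negative. Let $\Phi_\infty$ be its limit, and define
$$g(t):=\frac{\widetilde\Phi(t)-\Phi_\infty}{\eps(t)}\ \ge0.$$
Lemma \ref{lemphi} (b) and the bound on $\sum q_x^{1/2}$ give
\begin{equation}\label{gexp}
g=\frac{\Phi_0(q)-\Phi_\infty}{\eps}-\Ent(q)+4C_1+o(1).
\end{equation}
In particular $\Phi_0(q)\to\Phi_\infty$. Since $\int\eps J\,dt<\infty$, we have $\liminf\mathcal R=0$, so $\Phi_\infty\in\mathcal C$. For large $t$, it is the point of $\mathcal C$ closest to $\Phi_0(q)$, and Lemma \ref{error} gives $g\le C(1+J)$. Assumption \ref{assum} says that $\dot\eps=o(\eps)$, so $\dot g\le-J+o(1)\,g$. We conclude that
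\begin{equation}\label{dg}
0\le g\le C(1+J)\qquad\text{and}\qquad\dot g\le-J/2+o(1).
\end{equation}

\begin{lem}\label{finite}
There are finite sets $\mathcal E$ and $\mathcal P$, with $0\in\mathcal P$, such that if $t_n\to\infty$ and $J(t_n)\to0$, then
$$\dist(g(t_n),\mathcal E)\to0\qquad\text{and}\qquad\sup_x\dist(q_x(t_n),\mathcal P)\to0.$$
\end{lem}

\begin{proof}
All limits are taken along the sequence $(t_n)$, and we may pass to subsequences. By \eqref{regret} and Lemma \ref{mass}, for every $\eta>0$,
\begin{equation}\label{dust}
\sum_{x:\,q_x\le\eta}q_x|r_x(q)|\le C\eps\,(J+\eta^{1/4}).
\end{equation}
The set $\{x:(Aq)_x\ge1/2\}$ has bounded size. Outside it, $q_x=O(\eps)$ by \eqref{regret}, so the total mass of $q$ there is $o(\eps)$ by \eqref{dust}. We may assume that the graph induced on this set is a fixed finite graph $H$, up to isomorphism, and that the restriction of $q$ to $H$ converges to some $p$. From now on $A$, $r$ and $\Phi_0$ are computed in $H$, which only causes errors $o(\eps)$.

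Let $S$ be the support of $p$, and $B:=\{x\in H:r_x(p)=0\}$. For $x\in S$, \eqref{Jl2} gives $v_x\to p_x$, so that
\begin{equation}\label{gibbs}
r_x(q)=-\eps\log p_x+o(\eps).
\end{equation}
In particular $S\subset B$. By \eqref{dust}, $q_xr_x(q)=o(\eps)$ for $x\notin S$, and hence $q_x=o(\eps)$ for $x\notin B$.

Let $k$ be any vector supported on $S$ with $Ak=0$ on $B$. Then $\langle k,1\rangle=\langle k,Ap\rangle=\langle Ak,p\rangle=0$, and so $\langle k,r(q)\rangle=-\langle Ak,q\rangle=o(\eps)$. By \eqref{gibbs}, $\sum_{x\in S}k_x\log p_x=0$. If another limit $p'$ has the same triple $(H,S,B)$, we can take $k=p-p'$ for both limits. This gives $\sum_{x\in S}(p_x-p_x')(\log p_x-\log p_x')=0$, so $p=p'$. There are therefore only finitely many possible limits $(H,p)$. We let $\mathcal P$ consist of $0$ and of their coordinates.

Finally, $\Phi_0(p)=\Phi_\infty$, and the estimates above give
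$$\Phi_0(q)-\Phi_0(p)=\tfrac12\langle q-p,r(q)+r(p)\rangle=o(\eps).$$
The bound on $\sum q_x^{1/2}$ ensures that $\Ent(q)\to\Ent(p)$. By \eqref{gexp}, $g\to4C_1-\Ent(p)$, which also takes finitely many values.
\end{proof}

\begin{lem}\label{conv}
There is a finitely supported $p$ such that $\|q(t)-p\|_\infty\to0$.
\end{lem}

\begin{proof}
By \eqref{dg}, $\dot g\le-1$ when $t$ and $g$ are large, so $g$ is bounded. Let $I$ be a compact interval disjoint from $\mathcal E$. By Lemma \ref{finite}, $J$ is bounded away from $0$ at the large times when $g\in I$. Then $\dot g<0$ at these times, so $g$ eventually stops crossing $I$ upwards. As $\mathcal E$ is finite, $g$ converges. Now \eqref{dg} gives $\int_t^{t+1}J\to0$.

By \eqref{eqq} and \eqref{Jl2}, $\|\dot q\|_\infty\le C\sqrt J+o(1)$. So the oscillation of $q$ on $[t,t+1]$ tends to $0$, and this interval contains a time at which $J=o(1)$. Lemma \ref{finite} yields $\sup_x\dist(q_x(t),\mathcal P)\to0$ as $t\to\infty$. By continuity, after some time $t_1$, each coordinate $q_x$ remains close to a single point $p_x\in\mathcal P$. The vector $p$ has finite support because $q(t_1)$ has.
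\end{proof}

\subsection{Proof of Proposition \ref{propode}}

Let $V_0$ be a non-empty finite set containing the supports of $p$ and of $Y(u_0)$. Put $b_j(u):=\sup\{Y_x(u):d(x,V_0)\ge j\}$, where $d$ is the graph distance. Lemma \ref{conv} gives $b_1(u)=o(u)$. By \eqref{approx},
\begin{equation}\label{iter}
Y_x'(u)\le\Big(2\,\frac{f(\Delta b_j(u))}{f(u)}+f(u)^{-1/500}\Big)\un_{\{x\in V_u\}}\qquad\text{if }d(x,V_0)\ge j+1.
\end{equation}
By \eqref{L} and Lemma \ref{lemf}, there is $\nu>0$ such that $\rho(u)\ge(\log u)^\nu$ eventually. Suppose that, for some $\alpha\in[0,1)$,
\begin{equation}\label{hyp}
\Delta b_j(u)\le u\exp(-(\log u)^\alpha)\qquad\text{for large }u.
\end{equation}
This is true for $j=1$ and $\alpha=0$. Then
$$\frac{f(\Delta b_j(u))}{f(u)}\le\exp\big(-\rho(\sqrt u)(\log u)^\alpha\big)\le\exp\big(-c(\log u)^{\alpha+\nu}\big).$$
We integrate \eqref{iter}, recalling that $f$ grows faster than any power. If $\alpha+\nu\le1$, we obtain \eqref{hyp} for $j+1$ and $\alpha+\nu/2$. If $\alpha+\nu>1$, we find that $b_{j+1}$ is bounded. Hence $b_j$ is bounded for some $j$. For this $j$, \eqref{iter} gives
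$$\sum_{d(x,V_0)>j}Y_x'(u)\le Cf(u)^{1/4000-1/500},$$
and the right side is integrable. \qed

\section{The VRRW $X$: proof of Theorems \ref{main} and \ref{cond}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{cond}]
By Lemma \ref{noise} and Propositions \ref{propreorder} and \ref{propode}, a.s.\ on $\{\Lambda<\infty\}$ there is a finite set $V$ such that $\sum_{x\notin V}T_\infty(x)<\infty$. Fix a deterministic finite set $V$. The conditional probabilities of jumping from outside $V$ to an unvisited vertex add up to at most $\Delta a_*\sum_{x\notin V}T_\infty(x)$. By the conditional Borel--Cantelli lemma, there are a.s.\ finitely many such jumps when this sum is finite, and the range is then finite. There are countably many choices of $V$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Combine Corollary \ref{cordisc} (i) with Theorem \ref{cond}.
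\end{proof}

For trees we follow the usual scheme \cite{PV,V1}, in which the walk has repeated chances to be trapped in unvisited territory. The trap is provided by the next lemma.

\begin{lem}\label{trap}
Assume \eqref{L}. There exist $L$ and $R$, depending only on $w$ and $\Delta$, such that for any graph, any marks and any initial edge,
$$\pp_L\{d(X_0,X_n)\le R\text{ for all }n\}>1/4.$$
\end{lem}

\begin{proof}
Take $L$ as in Corollary \ref{cordisc} (ii). By Theorem \ref{cond}, the range is finite with probability at least $1/2$. So each marked graph with a distinguished oriented edge admits some $R$. The probability in the statement is non-decreasing in $R$, and depends only on the ball of radius $R+1$. The set of connected marked graphs with a distinguished oriented edge and degrees at most $\Delta$ is compact for the local topology. Hence one $R$ works for all of them.
\end{proof}

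\begin{proof}[Proof of Theorem \ref{main} (ii)]
Root the tree at $X_0$. When a vertex $x\ne X_0$ is discovered, its descendants are unvisited and $\lambda(x)$ is the local time of its parent. Call \emph{height} of $x$ the height of the subtree below $x$, and put $h:=R+3$.

Fix $M'$, and suppose that the walk discovers a vertex $x$ of height at least $h$ with $\lambda(x)\le M'$. Choose a descending path $x=x_0,\ldots,x_h$. With conditional probability at least $c(M')>0$, the walk goes straight to $x_{h-1}$, and then alternates between $x_{h-1}$ and $x_h$ until both have been visited $L$ times. In the ball of radius $R+1$ around $x_{h-1}$, we are then in the situation of Lemma \ref{trap}, with marks on $x_1,\ldots,x_{h-2}$. So, with conditional probability at least $c(M')/4$, only a bounded number of further vertices are ever discovered. The number of such vertices $x$ therefore has a finite mean.

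To deal with vertices of small height, fix $\eta>0$ and let $M_0:=M$ be the constant in \eqref{light}. Choose $M_1,\ldots,M_h$ successively, so that $\Delta w(0)M_j/w(i)\le\eta\,i^{-\delta}$ for all $i>M_{j+1}$. Fix $n$, and let $E_n$ be the left side of \eqref{light}. Let $B_j$ be the expected number of vertices $x\ne X_0$ of height at least $j$ with $t_x\le n$ and $\lambda(x)\le M_j$. Such a vertex is discovered during one of the first $M_j$ visits to its parent $y$, and $y$ has height at least $j+1$. If $y\neq X_0$ and $\lambda(y)>M_{j+1}$, the expected number of these discoveries from $y$, given $\kF_{t_y}$, is at most $\Delta w(0)M_j/w(\lambda(y))\le\eta\lambda(y)^{-\delta}$. Hence
$$B_j\le\Delta(B_{j+1}+1)+\eta E_n\qquad\text{for }0\le j<h.$$
We have seen that $B_h$ is bounded in $n$. So $B_0\le C(\eta)+h\Delta^h\eta E_n$. For small $\eta$, \eqref{light} now shows that $E_n$ is bounded. Thus $\Lambda<\infty$ a.s., and Theorem \ref{cond} applies.
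\end{proof}

\begin{rem}
On a graph with cycles, a vertex with small $\lambda(x)$ may be discovered inside an unvisited pocket that is surrounded by heavily visited vertices and leaves no room for the trap of Lemma \ref{trap}. This is the only reason for the restriction on $w(0)$ in Theorem \ref{main} (i).
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Suppose that the range is finite, with $j$ elements. By Lemma \ref{noise}, there is a.s.\ a finite $C$ such that $W(Z_n(y))\ge T_n(x)-C$ for all $n$ and all $x\sim y$ with $x$ in the range. Since \eqref{L} fails, Lemma \ref{lemf} provides arbitrarily large integers $i$ such that $u:=W(i)$ and $\rho:=\rho(u)$ satisfy $(4\rho)^j\le\frac12\log u$. Let $n$ be the first time at which some vertex $x_0$ has been visited $i$ times. Up to that time, all the weights are at most $w(i)=f(u)$.

Suppose that $W(Z_n(x))\ge ue^{-D}$, where $D\ge1$ and $4\rho D\le\frac12\log u$. For large $u$, Lemma \ref{lemf} (a) and the monotonicity of $\rho$ give
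$$
Z_n(x)\ge\frac{uf(u)}{2\rho}\,e^{-D-\rho D},\qquad\text{so that}\qquad T_n(x)\ge\frac{Z_n(x)-1}{\Delta f(u)}\ge ue^{-3\rho D}.
$$
Every neighbour $y$ of $x$ then satisfies $W(Z_n(y))\ge ue^{-4\rho D}$. Starting from $x_0$ and $D=1$, we can apply this $j$ times. So every vertex within distance $j$ of $x_0$ has been visited. Since $G$ is infinite and connected, there are more than $j$ such vertices, a contradiction.
\end{proof}

\end{document}
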